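\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\numberwithin{equation}{section}

\title[Explosion of rank]{Explosion of rank for the time-dependent many-electron Schr\"odinger equation and the accuracy of multi-configuration methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multi-configuration methods describe $N$ electrons with finitely many orbitals. It has been conjectured that the exact Schr\"odinger dynamics leaves this class at once and never comes back (``explosion of rank''). We prove this for atoms and molecules with Coulomb interaction, at every time $t\neq0$, for all initial data that decay exponentially at infinity. No smoothness is assumed. For arbitrary square integrable data we prove it outside a countable set of times. The main step is a smoothing theorem: for $t\ne0$ the solution is real-analytic away from collisions and has a non-trivial Kato cusp where two electrons meet, even if the initial state vanishes there. It follows that the occupation numbers never decay faster than a power. For a Slater determinant of Gaussian or Slater-type orbitals and almost every time, the best approximation with $K$ orbitals has an error of exact order $K^{-7/6}$ on every cube ($K^{-5/6}$ with paired spins). No multi-configuration time-dependent Hartree--Fock scheme can converge faster.
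\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The aim of this paper is to determine how many orbitals are needed to represent a solution of the time-dependent many-electron Schr\"odinger equation. This number limits what the \emph{multi-configuration time-dependent Hartree--Fock} (MCTDHF) method can achieve.

We consider $N\ge2$ electrons in $\R^3$ and $M\ge0$ fixed nuclei with charges $Z_m>0$ and positions $R_m$. In atomic units the Hamiltonian is
\begin{equation}\label{HN}
\mathcal H_N=\sum_{i=1}^N\Big(-\frac12\Delta_{x_i}+U(x_i)\Big)+\sum_{i<j}\frac1{|x_i-x_j|},
\qquad U(x)=-\sum_{m=1}^M\frac{Z_m}{|x-R_m|}.
\end{equation}
It is self-adjoint on $H^2(\R^{3N})$, and the wave-function solves
\begin{equation}\label{TDSE}
i\,\frac{\partial\Psi}{\partial t}=\mathcal H_N\Psi,\qquad \Psi(0)=\Psi^0 .
\end{equation}
The MCTDHF method replaces $\Psi(t)$ by a curve in the set $\mathcal B_{N,K}$ of normalized linear combinations of Slater determinants built from $K$ orbitals. By L\"owdin's theorem \cite{Lowdin}, these are the normalized antisymmetric functions whose one-body density matrix has rank at most $K$.

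Well-posedness of the MCTDHF equations, as long as the density matrix has full rank, was proved for Coulomb systems by Bardos, Catto, Mauser and Trabelsi \cite{BCMT}, after Koch and Lubich \cite{KL} had treated smooth potentials. Conditional error bounds are given in \cite{CL}. In \cite[Sections 1 and 3]{BCMT} the authors state the expectation that the exact solution with $\Psi^0\in\mathcal B_{N,K}$ has infinite rank at every $t\ne0$. They call this \emph{explosion of rank} and note that no proof is known.

\vskip6pt
The stationary analogue is well understood. Friesecke \cite{Friesecke} showed that atomic and molecular ground states have infinite rank (see also \cite{Lewin}). Sobolev \cite{Sob1} proved that the occupation numbers of a bound state satisfy $k^{8/3}\gamma_k\to\mathrm{const}\ge0$. In the antisymmetric case the relevant power is $k^{10/3}$ \cite{Sob2,FS}. These asymptotics come from the cusp of eigenfunctions at two-particle collisions, found by Kato \cite{Kato} and described completely by Fournais, Hoffmann-Ostenhof, Hoffmann-Ostenhof and S{\o}rensen \cite{FHHS}.

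All these works rest on the elliptic equation $\mathcal H_N\Psi=E\Psi$. At a fixed time, a solution of \eqref{TDSE} satisfies no equation and can be any $L^2$ function. Moreover, Coulomb singularities obstruct Taylor expansions in time \cite{YMB,FLLS}. Dispersion is known to turn decay of the data into regularity of the solution, and into analyticity when the coefficients are analytic \cite{Jensen,HS,RZ}. We know of no analytic smoothing theorem for the operator \eqref{HN}.

\vskip6pt
We call $\Psi^0$ \emph{localized} if $e^{a|x|}\Psi^0\in L^2(\R^{3N})$ for some $a>0$. This covers every state built from Gaussian, Slater-type or compactly supported orbitals. We prove the following for $\Psi^0\neq0$.
\begin{itemize}
\item If $\Psi^0$ is localized, then $\Psi(t)$ has infinite rank at \emph{every} $t\ne0$. More precisely $\gamma_k(t)\ge c\,k^{-(8+2n)/3}$, where $n<\infty$ is the order of vanishing of $\Psi(t)$ on $\{x_1=x_2\}$ (Theorem~\ref{thm:main}).
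\item The reason is that, for $t\ne0$, $\Psi(t)$ has near two-particle collisions the same analytic structure as an eigenfunction, with a cusp that cannot vanish (Theorem~\ref{thm:cusp}).
\item Under an explicit condition, met by all Slater determinants of Gaussian or Slater-type orbitals, $n=1$ for almost every $t$. Then $\operatorname{dist}(\Psi(t),\mathcal B_{N,K})\ge cK^{-7/6}$, and this order is exact on every cube (Theorem~\ref{thm:rate}).
\item For arbitrary $\Psi^0\in L^2$, the rank is infinite outside a countable set of times (Theorem~\ref{thm:L2}).
\end{itemize}
One case of the conjecture remains open. For a meagre set of data in $\mathcal B_{N,K}$, none of them localized, we do not exclude countably many returns to finite rank.

\vskip6pt
The paper is arranged as follows. Section~\ref{sec:rank} fixes the setting. Section~\ref{sec:L2} treats arbitrary data by an algebraic argument. Section~\ref{sec:cusp} contains the smoothing theorem, which rests on a high-energy continuation of the $N$-body resolvent. In Section~\ref{sec:main} we deduce the explosion of rank, and in Section~\ref{sec:rate} the rate of approximation. Section~\ref{sec:ext} discusses spin, other potentials and open questions. Two technical lemmas are proved in the Appendix.

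\vskip10pt
\noindent\textbf{Notation.} The scalar product $\langle\cdot,\cdot\rangle$ is linear in its first argument, and $\|\cdot\|$ is the $L^2$ norm or the operator norm. The letters $c$ and $C$ denote positive constants, and $X\lesssim Y$ means $X\le CY$. Bold letters are multi-indices. ``Analytic'' means real-analytic.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rank and collisions}\label{sec:rank}

\subsection{Density operator and rank}
No symmetry of the wave-function is assumed unless stated. We regard $\Psi\in L^2(\R^{3N})$ as the kernel of an operator from $L^2(\R^{3N-3})$ to $L^2(\R^3_{x_1})$. Its singular values are $s_1(\Psi)\ge s_2(\Psi)\ge\cdots$, and its rank is $\rank\Psi$. If $\Psi$ is normalized and antisymmetric, the occupation numbers are $\gamma_k=Ns_k(\Psi)^2$, so that $\rank\Psi$ is the rank of the one-body density matrix.

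We have $\rank\Psi\le K$ if and only if all determinants $\det(\langle\Psi,\phi_a\otimes\Xi_b\rangle)_{0\le a,b\le K}$ with test functions $\phi_a$, $\Xi_b$ vanish. This defines the rank of a distribution, and shows that the condition $\rank\Psi\le K$ passes to limits of distributions. For a cube $Q\subset\R^3$, the best error with $K$ orbitals on $Q$ is
\begin{equation}\label{eK}
e_K(\Psi;Q):=\inf_{\rank\Theta\le K}\|\Psi-\Theta\|_{L^2(Q^N)}=\Big(\sum_{k>K}s_k(\one_{Q^N}\Psi)^2\Big)^{1/2}.
\end{equation}
Clearly $e_K(\Psi;Q)\le\operatorname{dist}(\Psi,\mathcal B_{N,K})$.

\subsection{The collision set}
Our statements are unaffected by a rescaling of time and by a phase factor. We therefore replace $\mathcal H_N$ by
\[
H=2\mathcal H_N+V_0=-\Delta+V,\qquad V=V_0+\sum_\alpha\frac{e_\alpha}{|r_\alpha|},
\]
where the constant $V_0$ is such that $H\ge0$. Each $r_\alpha$ is either $x_i-R_m$, with $e_\alpha=-2Z_m$, or $(x_i-x_j)/\sqrt2$, with $e_\alpha=\sqrt2$. We write
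\[
\Psi(z)=e^{-izH}\Psi^0\quad(\Im z\le0),\qquad\quad \D=\{\Im z\le0\}\setminus\{0\}.
\]
Let $\Sigma=\bigcup_\alpha\{r_\alpha=0\}$. A point of $\Sigma$ is a \emph{simple collision} if exactly one $r_\alpha$ vanishes there. For the first two electrons we use the orthogonal coordinates
\[
r=\frac{x_1-x_2}{\sqrt2},\qquad w=\Big(\frac{x_1+x_2}{\sqrt2},x_3,\dots,x_N\Big),
\]
and we let $\mathcal C$ be the set of $w$ such that $(0,w)$ is a simple collision. The sets $\R^{3N}\setminus\Sigma$ and $\mathcal C$ are open, connected and of full measure in $\R^{3N}$ and $\R^{3N-3}$.

\begin{lem}\label{lem:indep}
If $A$ and $B$ are analytic near the origin of $\R^3_r\times\R^d$ and $A+|r|B=0$, then $A=B=0$ near the origin.
\end{lem}
\begin{proof}
On a line $r=s\omega$, $|\omega|=1$, we have $A=-sB$ for $s>0$ and $A=sB$ for $s<0$. By analyticity both identities hold for all small $s$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
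\section{Explosion of rank for $L^2$ initial data}\label{sec:L2}

\begin{thm}[Finite-rank times are countable]\label{thm:L2}
Let $0\ne\Psi^0\in L^2(\R^{3N})$. For every $K$, the set $\mathcal T_K=\{t\in\R:\rank\Psi(t)\le K\}$ has no accumulation point. In particular, $\rank\Psi(t)=\infty$ outside a countable set of times, and $\rank\Psi(t)\to\infty$ as $t\to0$, $t\neq0$.
\end{thm}

We shall differentiate in the interaction picture and use the following property of the potential $V_1(x,x')=\sum_{j\ge2}|x-x_j|^{-1}$, where $x'=(x_2,\dots,x_N)$.

\begin{lem}\label{lem:V1}
If $0\ne\Psi\in L^2(\R^{3N})$ has finite rank, then $V_1\Psi\in L^1_\loc$ has infinite rank.
\end{lem}
\begin{proof}
Write $\Psi(x,x')=f(x)\cdot g(x')=\sum_{a=1}^Kf_a(x)g_a(x')$ with linearly independent $f_a$. Suppose that $V_1\Psi$ has finite rank $d$. Then, for almost every $x'$, the function $V_1(\cdot,x')\,f\cdot g(x')$ lies in a fixed space of dimension $d$. The set $\mathcal S$ of such $x'$ with $g(x')\ne0$ has positive measure.

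Call \emph{relation} a $\C^K$-valued function
\[
\varrho(x)=\sum_{l=0}^d c_l\,V_1(x,x'_l)\,g(x'_l),\qquad c\ne0,\quad x'_l\in\mathcal S,
\]
such that $\varrho\cdot f=0$ almost everywhere and such that its poles, namely the $(d+1)(N-1)$ components of the $x_l'$, are distinct. Any $d+1$ vectors in a space of dimension $d$ are dependent. Hence there are relations whose poles avoid any given finite set.

Choose relations $\varrho_1,\dots,\varrho_s$, with $s\le K$ maximal, such that the exterior product $\omega=\varrho_1\wedge\dots\wedge\varrho_s$ is not identically zero. It is analytic outside a finite set, so it is non-zero almost everywhere. Take a further relation $\varrho$ whose poles avoid this finite set. By maximality $\varrho\wedge\omega\equiv0$. Pick $l$ with $c_l\ne0$ and a component $p$ of $x'_l$. Near $p$,
\[
0=\varrho\wedge\omega=c_l\,|x-p|^{-1}\,g(x'_l)\wedge\omega+\text{an analytic function}.
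\]
By Lemma~\ref{lem:indep}, $g(x'_l)\wedge\omega$ vanishes near $p$, hence identically. So $g(x'_l)$ is a linear combination of $\varrho_1(x),\dots,\varrho_s(x)$ for almost every $x$, and therefore $g(x'_l)\cdot f=0$ almost everywhere. This contradicts the independence of the $f_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
The set $\mathcal T_K$ is closed. If it has an accumulation point, we may assume after a time shift that $0\in\mathcal T_K$ and that $t_j\to0$ with $0\ne t_j\in\mathcal T_K$. Write $H=H_0+V_{ee}$, where $V_{ee}$ is the interaction between the electrons. The propagator of $H_0$ is a tensor product of one-body unitary operators, so it preserves the rank. Thus
\[
\Theta_j=t_j^{-1}\big(e^{it_jH_0}\Psi(t_j)-\Psi^0\big)
\]
has rank at most $2K$. For a test function $\Xi$,
\[
\langle\Theta_j,\Xi\rangle=\big\langle\Psi^0,\,t_j^{-1}(e^{it_jH}e^{-it_jH_0}\Xi-\Xi)\big\rangle\longrightarrow\langle\Psi^0,iV_{ee}\Xi\rangle .
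\]
Hence $\rank(V_{ee}\Psi^0)\le2K$. Since $V_{ee}-2V_1$ does not depend on $x_1$, we get $\rank(V_1\Psi^0)\le3K$. This contradicts Lemma~\ref{lem:V1}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analytic structure of solutions with localized data}\label{sec:cusp}

Excluding isolated returns to finite rank requires information on the solution at one given time. It is supplied by the next theorem.

\begin{thm}[Instantaneous formation of the cusp]\label{thm:cusp}
Let $\Psi^0\ne0$ be localized and let $z\in\D$; in particular, $z$ may be any non-zero real time.

\vskip4pt\noindent (i) $\Psi(z)$ is analytic on $\R^{3N}\setminus\Sigma$ and vanishes on no non-empty open set.

\vskip4pt\noindent (ii) Near a simple collision $r_\alpha=0$ we have $\Psi(z)=A+|r_\alpha|B$, with uniquely determined analytic functions $A$ and $B$.

\vskip4pt\noindent (iii) For the collision $r=0$, expand $A=\sum_mA_m(r;w)$ and $B=\sum_mB_m(r;w)$ in homogeneous polynomials of degree $m$ in $r$, with coefficients analytic in $w\in\mathcal C$. Let $n(z)<\infty$ be the least $m$ such that $(A_m,B_m)\not\equiv0$. Then
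\[
A_{n(z)}\not\equiv0\quad\text{and}\quad B_{n(z)}\not\equiv0 .
\]
\noindent (iv) Let $n_*=\min_{\Im z<0}n(z)$. Then $n(t)\geq n_*$ for all real $t\ne0$, with equality for almost every $t$.
\end{thm}

For eigenfunctions, (ii) is the theorem of \cite{FHHS}, and (iii) corresponds to the cusp conditions of \cite{Kato,PBB}.

The proof goes as follows. In Subsections~\ref{ss:dist} and~\ref{ss:cont} we continue the resolvent through the high-energy part of the spectrum. This gives local bounds on $H^k\Psi(t)$ in Subsection~\ref{ss:gevrey}. They allow us, in Subsection~\ref{ss:ell}, to realize $\Psi(t)$ as the trace of a solution of an elliptic Coulomb equation in one more variable. The cusp is then computed from that equation.

\subsection{Complex distortion at high energy}\label{ss:dist}
We use Hunziker's distortions \cite{Hunziker}. Fix a ball $D\subset\R^{3N}$, and fix $L\ge1$ such that $|R_m|\le L$ for all $m$ and $D\subset\{\max_i|x_i|\le L\}$. Constants may depend on $L$ and on $H$.

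Consider smooth maps $G:\R^3\to\C^3$ that vanish on $\{|x|\le L\}$ and whose first and second derivatives are bounded by a small constant $\varepsilon_0$. For real $G$, the operator
\[
S_G\psi(x)=\psi\big(x_1+G(x_1),\dots,x_N+G(x_N)\big)
\]
is bounded and invertible on $L^2$ and on $H^2$. With $J=I+\nabla G$ the Jacobian matrix,
\[
H_G:=S_GHS_G^{-1}=-\sum_i\big(J(x_i)^{-T}\nabla_i\big)^2+V_G,\qquad V_G=S_GV .
\]
The map $G$ fixes the nuclei and has a small Lipschitz constant. Hence the distorted value of $r_\alpha\cdot r_\alpha$ is $|r_\alpha|^2(1+O(\varepsilon_0))$, also for complex $G$. So $V_G$ extends holomorphically to complex $G$, with
\begin{equation}\label{VG}
|V_G|\lesssim1+\sum_\alpha|r_\alpha|^{-1}.
\end{equation}
By Hardy's inequality, $H_G$ is holomorphic in $G$ as a bounded operator $H^2\to L^2$ and $H^1\to H^{-1}$. If $\varepsilon_0$ is small enough, then
\begin{equation}\label{garding}
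\Re\langle H_Gv,v\rangle\ge\tfrac12\|\nabla v\|^2-C\|v\|^2 .
\end{equation}
Let $F(x)=\chi(x)x$, where $0\le\chi\le1$ is smooth, $\chi=0$ for $|x|\le L$ and $\chi=1$ for $|x|\ge2L$. For small $\theta$ we write $H_\theta=H_{\theta F}$ and $S_\theta=S_{\theta F}$.

The distortion angle will be inversely proportional to the momentum $\Lambda$. In this regime everything except the dilated Laplacian is a small perturbation, by smoothing estimates of the kind found in \cite{KY}.

\begin{lem}\label{lem:res}
For every sufficiently small $\beta>0$ there are $\Lambda_\beta$ and $C_\beta$ such that, for $\Lambda\ge\Lambda_\beta$ and $\theta=i\beta/\Lambda$, the operator $H_\theta-\lambda$ is invertible and $\|(H_\theta-\lambda)^{-1}\|\le C_\beta$ for all $\lambda$ in
\[
\Omega_\Lambda=\big\{\Lambda^2/2<\Re\lambda<2\Lambda^2,\ -\beta\Lambda/4<\Im\lambda<\Lambda^2\big\}.
\]
\end{lem}
\begin{proof}
Put $\zeta=(1+\theta)^2\lambda$. For large $\Lambda$ we have $\Im\zeta\ge\beta\Lambda/2$ and $|\zeta|\le3\Lambda^2$. Since $J=(1+\theta)I$ for $|x|\ge2L$,
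\[
(1+\theta)^2(H_\theta-\lambda)=-\Delta-\zeta+W,\qquad W=(1+\theta)^2V_{\theta F}+\sum_iP_i .
\]
Here $P_i$ is a sum of first and second derivatives in $x_i$, with coefficients that are $O(|\theta|)$ and supported in $\{|x_i|\le2L\}$. Let $\mathcal R=(-\Delta-\zeta)^{-1}$, so that $\|\mathcal R\|\le2/(\beta\Lambda)$. It suffices to show that $\|W\mathcal R\|\le1/2$.

A Fourier transform in some of the variables turns $\mathcal R$ into the family of resolvents $(-\Delta-\kappa^2)^{-1}$ in the remaining ones, where $\kappa^2=\zeta-s$, $s\ge0$ and $\Im\kappa>0$. We have $2(\Re\kappa)^2=|\zeta-s|+\Re\zeta-s\le2|\zeta|$. Hence
\[
\Im\kappa=\frac{\Im\zeta}{2\Re\kappa}\ge\frac\beta8 .
\]

First keep the three variables $r_\alpha$. The kernel $e^{i\kappa|r|}/(4\pi|r|)$ has squared $L^2$ norm $(8\pi\Im\kappa)^{-1}$. We bound the part $|r_\alpha|\le\delta$ by its Hilbert--Schmidt norm and find
\[
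\big\||r_\alpha|^{-1}\mathcal R\big\|\le2(\delta/\beta)^{1/2}+2/(\delta\beta\Lambda).
\]
With $\delta=\Lambda^{-1/2}$ and \eqref{VG}, this shows that $\|V_{\theta F}\mathcal R\|\to0$ as $\Lambda\to\infty$.

Next keep a single coordinate $y$ of $x_i$. The kernel of $\partial_y(-\partial_y^2-\kappa^2)^{-1}$ has modulus $\frac12e^{-\Im\kappa|y-y'|}$. The Hilbert--Schmidt bound now gives
\[
\|\one_{|y|\le2L}\,\partial_y\mathcal R\|\le(8L/\beta)^{1/2}.
\]
A further derivative $\partial$ costs a factor at most $3\Lambda$ on frequencies $|\xi|\le3\Lambda$. On frequencies $|\xi|\ge3\Lambda$, the symbol of $\partial_y\partial\,\mathcal R$ is bounded by $3/2$. Therefore
\[
\|P_i\mathcal R\|\lesssim|\theta|\,\Lambda\,\beta^{-1/2}=\beta^{1/2}.
\]
We choose $\beta$ small and then $\Lambda$ large.
\end{proof}

A localized function need not be analytic under the distortion. It becomes so after a short run of the heat flow.

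\begin{lem}\label{lem:heat}
There is $\theta_0>0$ with the following property. Let $\rho\ge L$ and $\tau>0$, and let $f\in L^2$ be supported in $\{\max_i|x_i|\le\rho\}$. Then $\theta\mapsto S_\theta e^{-\tau H}f$ extends from real $\theta$ to a holomorphic $L^2$-valued function $f_\theta$ on $\{|\theta|<\theta_0\}$, and
\[
\|f_\theta\|\le\exp\big(C\tau+C|\theta|^2\rho^2/\tau\big)\,\|f\|,
\]
with $C$ independent of $\rho$, $\tau$ and $\theta$.
\end{lem}
\begin{proof}
We switch the distortion on while the heat flow runs. Let $F_\rho(x)=\chi(Lx/\rho)\,x$ and
\[
G_s=\theta\big((1-s/\tau)F_\rho+(s/\tau)F\big),\qquad0\le s\le\tau .
\]
The first two derivatives of $F_\rho$ are bounded uniformly in $\rho$. So $G_s$ is admissible for $|\theta|<\theta_0$, and moreover $|\partial_sG_s|\le2|\theta|\rho/\tau$. For real $\theta$ we have $S_{G_0}f=f$, and $v(s)=S_{G_s}e^{-sH}f$ solves
\begin{equation}\label{para}
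\partial_sv=-H_{G_s}v+\sum_i\partial_sG_s(x_i)\cdot J_s(x_i)^{-T}\nabla_iv,\qquad v(0)=f,
\end{equation}
where $J_s$ is the matrix $J$ associated with $G_s$. This problem makes sense for complex $\theta$. By \eqref{garding}, the real part of the right-hand side paired with $v$ is at most
\[
-\tfrac14\|\nabla v\|^2+C\big(1+|\theta|^2\rho^2/\tau^2\big)\|v\|^2 .
\]
Lions' theorem \cite[Chapter 3]{LM} then shows that the linear problem \eqref{para}, with an arbitrary source term, defines an isomorphism from $L^2(0,\tau;H^1)\cap H^1(0,\tau;H^{-1})$ onto $L^2(0,\tau;H^{-1})\times L^2$. This isomorphism is holomorphic in $\theta$, hence so is $f_\theta:=v(\tau)$. Gronwall's lemma gives the bound.
\end{proof}

\subsection{Continuation of the resolvent}\label{ss:cont}

\begin{prop}\label{prop:cont}
Let $a>0$. There are $\sigma,\lambda_0,C>0$ such that the following holds when $e^{a|x|}f\in L^2$ and $g\in L^2$ is supported in $D$. On $(\lambda_0,\infty)$, the spectral measure $d\langle E_H(\lambda)f,g\rangle$ has a density which extends holomorphically to
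\[
\mathcal P=\big\{\Re\lambda>\lambda_0,\ |\Im\lambda|<\sigma\sqrt{\Re\lambda}\big\}
\]
and is bounded there by $C\|e^{a|x|}f\|\,\|g\|$.
\end{prop}
\begin{proof}
Let $m_f(\lambda)=\langle(H-\lambda)^{-1}f,g\rangle$ for $\Im\lambda>0$. Assume first that $f$ is as in Lemma~\ref{lem:heat}. For small real $\theta$ the distortion is the identity on the support of $g$, so that
\begin{equation}\label{ident}
\big\langle(H-\lambda)^{-1}e^{-\tau H}f,g\big\rangle=\big\langle(H_\theta-\lambda)^{-1}f_\theta,g\big\rangle .
\end{equation}
If $\lambda\in\Omega_\Lambda$ and $\Im\lambda>\Lambda^2/2$, then $\|(H_\theta-H)(H-\lambda)^{-1}\|\lesssim|\theta|$. The right-hand side of \eqref{ident} is then holomorphic in $\theta$ on a disc independent of $\Lambda$. So \eqref{ident} holds for $\theta=i\beta/\Lambda$ when $\Lambda$ is large. For this $\theta$, Lemma~\ref{lem:res} shows that the formula
\[
m_f(\lambda)=e^{\tau\lambda}\big\langle(H_\theta-\lambda)^{-1}f_\theta,g\big\rangle+\Big\langle\frac{1-e^{\tau(\lambda-H)}}{H-\lambda}f,g\Big\rangle
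\]
continues $m_f$ to all of $\Omega_\Lambda$. The last operator is entire in $\lambda$, with norm at most $\tau e^{\tau\Re\lambda}$ on $\Omega_\Lambda$. We choose $\tau=\beta\rho/\Lambda^2$. Then $\tau\Re\lambda\le2\beta\rho$ and $|\theta|^2\rho^2/\tau=\beta\rho$, whence
\[
|m_f(\lambda)|\le C'_\beta\,e^{C_1\beta\rho}\,\|f\|\,\|g\|\qquad(\lambda\in\Omega_\Lambda),
\]
with $C_1$ independent of $\beta$, $\rho$ and $\Lambda$.

Now fix $\beta$ so small that $C_1\beta\le a/2$. Split a general $f$ into pieces $f_j$ supported where $(j-1)L\le\max_i|x_i|\le jL$. Since $\|f_j\|\le e^{-a(j-1)L}\|e^{a|x|}f\|$, the series $\sum_jm_{f_j}$ converges uniformly on $\Omega_\Lambda$.

The continuations for different $\Lambda$ agree, because a non-empty intersection of two rectangles $\Omega_\Lambda$ is connected and meets the upper half-plane. Taking $\Lambda^2=\Re\lambda$, we obtain a bounded continuation of $m_f$ to $\mathcal P$, with $\sigma=\beta/4$. As $H$ commutes with complex conjugation, the same is true starting from the lower half-plane. Stone's formula concludes the proof.
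\end{proof}

\subsection{Gevrey regularity in time}\label{ss:gevrey}

\begin{prop}\label{prop:gevrey}
Let $\Psi^0$ be localized. The functions $\psi_k(z)=H^k\Psi(z)$, defined for $\Im z<0$, extend continuously to $\D$ with values in $H^2_\loc(\R^{3N})$, and $(-\Delta+V)\psi_k=\psi_{k+1}$. For every ball $D$ and every compact subset of $\D$ there is $C$ such that, for $z$ in this subset,
\begin{equation}\label{gevrey}
\|\psi_k(z)\|_{H^2(D)}\le C^{k+1}(2k)!\qquad(k\ge0).
\end{equation}
\end{prop}
\begin{proof}
Write $z=t-is$ with $s>0$. We first bound the $L^2(D)$ norm. If $s\ge s_0>0$, the spectral theorem suffices. Let then $t\ge t_0>0$, and let $g$ be a unit vector supported in $D$. We have
\[
\langle\psi_k(z),g\rangle=\int_0^\infty\lambda^ke^{-s\lambda-it\lambda}\,d\langle E_H(\lambda)\Psi^0,g\rangle .
\]
The part $\lambda\le\lambda_1:=\lambda_0+1$ is at most $\lambda_1^k\|\Psi^0\|$. For the rest we use Proposition~\ref{prop:cont} and move the contour. The new one descends vertically from $\lambda_1$ to the curve $\Im\lambda=-\frac\sigma2\sqrt{\Re\lambda}$ and then follows it. The factor $e^{-s\lambda}$ justifies the deformation at infinity. Uniformly in $s$, the result is at most
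\[
C^{k+1}\Big(1+\int_0^\infty\lambda^ke^{-t_0\sigma\sqrt\lambda/2}\,d\lambda\Big)\le \widetilde C^{\,k+1}(2k)!\,.
\]
For $t\le-t_0$ we move the contour upwards.

The potential $V$ is infinitesimally bounded with respect to $\Delta$. So the interior estimate $\|\psi\|_{H^2(D)}\lesssim\|H\psi\|_{L^2(D')}+\|\psi\|_{L^2(D')}$ holds with a larger ball $D'$, and \eqref{gevrey} follows for $\Im z<0$. Finally $\partial_z\psi_k=-i\psi_{k+1}$, so $\psi_k$ is locally Lipschitz up to the boundary $\R\setminus\{0\}$.
\end{proof}

\subsection{Elliptic extension and proof of Theorem~\ref{thm:cusp}}\label{ss:ell}
We use the classical device of adding a variable. By \eqref{gevrey}, the series
\[
u_z(x,y)=\sum_{k\ge0}\frac{y^{2k}}{(2k)!}\,\psi_k(z)(x)
\]
converges in $H^2(D\times(-y_0,y_0))$ for some $y_0>0$, locally uniformly in $z\in\D$. It is even in $y$, and
\begin{equation}\label{ell}
(-\Delta_x-\partial_y^2+V)\,u_z=0,\qquad u_z(\cdot,0)=\Psi(z).
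\end{equation}
The next lemma is essentially contained in \cite{FHHS}. Its proof is recalled in the Appendix.

\begin{lem}\label{lem:KS}
Let $W$ be analytic in a ball $\mathcal O$ centred at the origin of $\R^3_r\times\R^d$, and let $e\in\R$. Every solution $u\in H^2(\mathcal O)$ of $(-\Delta+e/|r|+W)u=0$ has the form $\mathcal A+|r|\mathcal B$ near the origin, with $\mathcal A$ and $\mathcal B$ analytic. Each Taylor coefficient of $\mathcal A$ and $\mathcal B$ at the origin is a continuous linear functional on the space of such solutions.
\end{lem}

\noindent\emph{Proof of (i) and (ii).} Away from $\Sigma$, equation \eqref{ell} is elliptic with analytic coefficients, so $\Psi(z)$ is analytic there. Since $\Psi(z)\ne0$ and $\R^{3N}\setminus\Sigma$ is connected, (i) follows. Statement (ii) follows from Lemmas~\ref{lem:KS} and~\ref{lem:indep}. By uniqueness the polynomials $A_m$ and $B_m$ are defined on all of $\mathcal C$, and by (i) they do not all vanish.

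\vskip6pt
\noindent\emph{Proof of (iii).} Near a point $(0,w_0)$ with $w_0\in\mathcal C$, write $V=e/|r|+W$ and $u_z=\mathcal A+|r|\mathcal B$. The functions $\mathcal A$ and $\mathcal B$ are even in $y$, and they restrict to $A$ and $B$ at $y=0$. By Lemma~\ref{lem:indep}, equation \eqref{ell} splits into
\[
\Delta_{r,y}\mathcal A=(W-\Delta_w)\mathcal A+e\mathcal B,\qquad
T\mathcal B=e\mathcal A+|r|^2(W-\Delta_w)\mathcal B,
\]
where
\[
T\mathcal B=|r|\,\Delta_{r,y}(|r|\mathcal B)=|r|^2\Delta_{r,y}\mathcal B+2(r\cdot\nabla_r+1)\mathcal B .
\]
Expand $\mathcal A$ and $\mathcal B$ in homogeneous polynomials in $(r,y)$, with coefficients depending on $w$. Let $p$ be the lowest degree that occurs in either expansion. Since $T$ preserves the degree,
\[
\Delta_{r,y}\mathcal A_p=0,\qquad T\mathcal B_p=e\mathcal A_p .
\]
Fix $w$ and decompose these equations along a basis of solid harmonics $Y(r)$. If $Y$ has degree $\ell=p-2m$, the corresponding components of $\mathcal A_p$ and $\mathcal B_p$ are
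\[
Y(r)\sum_{j=0}^ma_j\,y^{2j}|r|^{2m-2j}\qquad\text{and}\qquad Y(r)\sum_{j=0}^mb_j\,y^{2j}|r|^{2m-2j}.
\]
With $a_{m+1}=b_{m+1}=0$, the equations become
\begin{align*}
(2m-2j)(2m-2j+2\ell+1)\,a_j+(2j+1)(2j+2)\,a_{j+1}&=0,\\
(2m-2j+1)(2m-2j+2\ell+2)\,b_j+(2j+1)(2j+2)\,b_{j+1}&=e\,a_j .
\end{align*}
If $a_0=0$, then all $a_j$ and $b_j$ vanish. If $a_0\ne0$, the first line gives $(-1)^ja_j/a_0>0$ for $0\le j\le m$. Since $e>0$, descending induction in the second line gives $(-1)^jb_j/a_0>0$. In particular $b_0\ne0$.

By the choice of $p$, the second case occurs for some $w$ and some $Y$. Setting $y=0$, we conclude that $n(z)=p$ and that $A_p$ and $B_p$ are both non-zero.

\vskip6pt
\noindent\emph{Proof of (iv).} Since $\mathcal C$ is connected, $n(z)$ is determined by the Taylor coefficients of $A$ and $B$ at a single point $(0,w_0)$. By Proposition~\ref{prop:gevrey} and Lemma~\ref{lem:KS}, these coefficients are continuous on $\D$ and holomorphic for $\Im z<0$. Those of degree less than $n_*$ in $r$ vanish identically. One of those of degree $n_*$ does not, and by the Luzin--Privalov theorem its real zeros form a null set. \hfill$\Box$

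%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Explosion of rank at every time}\label{sec:main}

We now come to the main theorem.

\begin{thm}[Explosion of rank]\label{thm:main}
Let $\Psi^0\ne0$ be localized and let $t\ne0$. Then $\Psi(t)$ has infinite rank. More precisely, for every cube $Q\subset\R^3$ there is $c>0$ such that
\[
s_k(\Psi(t))\ge s_k(\one_{Q^N}\Psi(t))\ge c\,k^{-(4+n(t))/3}\qquad\text{for all }k\ge1 .
\]
\end{thm}

\begin{cor}\label{cor:generic}
Let $K\ge N$. The set of $\Psi^0\in\mathcal B_{N,K}$ such that $\rank\Psi(t)=\infty$ for all $t\ne0$ is a dense $G_\delta$ subset of $\mathcal B_{N,K}$, and it contains all localized elements.
\end{cor}
\begin{proof}
The complement is the union, over $K'$ and $j$, of the sets of data such that $\rank\Psi(t)\le K'$ for some $t$ with $1/j\le|t|\le j$. These sets are closed in $L^2$. By Theorem~\ref{thm:main} they contain no localized element, and localized elements are dense in $\mathcal B_{N,K}$.
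\end{proof}

\begin{rem}
Reversing time, we see that a non-zero state of finite rank is never localized at any other time. Physically, such a state violates the cusp conditions, and the mismatch is radiated to infinity by fast electrons.
\end{rem}

The exponent in Theorem~\ref{thm:main} is the one given by the Birman--Solomyak theory of homogeneous kernels, which is used in \cite{Sob1}. For a lower bound a direct argument is enough.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=n(t)$. By Theorem~\ref{thm:cusp}, $B_n(\cdot\,;w)\ne0$ on a dense subset of $\mathcal C$. Choose a corresponding simple collision $(X,X,X_3,\dots,X_N)$ in the interior of $Q^N$. If $N\ge3$, integrate $\Psi(t)$ in $x_3,\dots,x_N$ against a narrow bump function centred at $(X_3,\dots,X_N)$. On a small ball $O\subset Q$ around $X$ we obtain a kernel
\[
\mathcal K(x,x')=a(x,x')+|x-x'|\,b(x,x'),\qquad b(x,x')=P_{x'}(x-x')+O(|x-x'|^{n+1}).
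\]
Here $a$ and $b$ are smooth, $P_{x'}$ is a homogeneous polynomial of degree $n$ depending smoothly on $x'$, and $P_X\ne0$. It suffices to bound from below the singular values of $\mathcal K$ on $O\times O$.

By Lemma~\ref{lem:indep}, $|x|P_X(x)$ is not a polynomial. So there is $\mathbf a$ with $|\mathbf a|=n+5$ such that the homogeneous function $\partial^{\mathbf a}(|x|P_X)$ does not vanish identically on $\R^3\setminus\{0\}$. We can therefore find test functions $\phi_0$ and $\phi'$ supported in the unit ball such that, with $\phi=\partial^{\mathbf a}\phi_0$,
\[
I(p):=\iint|x-x'|\,P_p(x-x')\,\phi(x)\,\phi'(x')\,dx\,dx'
\]
is non-zero at $p=X$. After shrinking $O$, we have $|I(p)|\ge c_0>0$ on $O$. We also have
\begin{equation}\label{offdiag}
|\partial_x^{\mathbf a}\mathcal K(x,x')|\lesssim|x-x'|^{-4}\qquad(x\ne x').
\end{equation}

Let $\nu\ge4$ be fixed below and let $\delta$ be small. Let $p$ and $q$ run over the points of $\nu\delta\,\mathbb Z^3$ in the ball concentric with $O$ and of half its radius. The functions $\phi_p=\delta^{-3/2}\phi((\cdot-p)/\delta)$ are orthogonal and have the same norm, independent of $\delta$. The same holds for the functions $\phi'_q$, defined likewise. Consider the matrix
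\[
\mathbb M_{pq}=\iint\mathcal K\;\phi_p\otimes\phi'_q=\delta^3\iint\mathcal K(p+\delta x,q+\delta x')\,\phi(x)\,\phi'(x')\,dx\,dx'.
\]
On the diagonal, the smooth part $a$ contributes $O(\delta^{n+8})$ after integration by parts. Hence
\[
\mathbb M_{pp}=\delta^{n+4}\big(I(p)+O(\delta)\big).
\]
For $p\ne q$, integration by parts and \eqref{offdiag} give $|\mathbb M_{pq}|\lesssim\delta^{n+8}|p-q|^{-4}$. By Schur's test, the off-diagonal part of $\mathbb M$ has norm at most $C\nu^{-4}\delta^{n+4}$.

We fix $\nu$ large. Then, for all small $\delta$, every singular value of $\mathbb M$ is at least $\frac12c_0\delta^{n+4}$. The size of $\mathbb M$ is at least $c\,\delta^{-3}$. Thus $s_k(\mathcal K)\gtrsim\delta^{n+4}$ for $k\le c\,\delta^{-3}$, which is the claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Accuracy of the multi-configuration ansatz}\label{sec:rate}

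If $\Psi^0\in\mathcal B_{N,K_0}$ has orbitals in $H^2(\R^3)$, the trace
\[
\mathcal W=(\nabla_{x_1}-\nabla_{x_2})\Psi^0\big|_{x_1=x_2}
\]
is defined orbital by orbital and is locally integrable. For a Slater determinant $\phi_1\wedge\dots\wedge\phi_N$, it is a combination of the Wronskians $\phi_a\nabla\phi_b-\phi_b\nabla\phi_a$, multiplied by orthonormal determinants in $x_3,\dots,x_N$. So $\mathcal W\ne0$ as soon as one Wronskian is non-zero. This is automatic when the orbitals are analytic outside a finite set, as Gaussian and Slater-type orbitals are.

\begin{thm}[Optimal rate of approximation]\label{thm:rate}
Let $\Psi^0\ne0$ be localized and let $Q$ be a cube. The constants below depend on $\Psi^0$, $t$ and $Q$, but not on $K$.

\vskip4pt\noindent (i) For every $t\ne0$,
\[
c\,K^{-(5+2n(t))/6}\le e_K(\Psi(t);Q)\le C\,K^{-5/6}.
\]
If $\Psi^0$ is antisymmetric, then $n(t)\geq1$ and the upper bound improves to $CK^{-7/6}$. It is achieved by antisymmetric approximants.

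\vskip4pt\noindent (ii) Assume that $\Psi^0\in\mathcal B_{N,K_0}$ has orbitals in $H^2$ and that $\mathcal W\ne0$. Then $n_*=1$. Consequently, for almost every $t$,
\[
c\,K^{-7/6}\le e_K(\Psi(t);Q)\le C\,K^{-7/6}\qquad\text{and}\qquad\gamma_k(t)\ge c\,k^{-10/3}.
\]
\noindent (iii) Assume that $\Psi^0\in H^2$ has a non-zero trace on $\{x_1=x_2\}$. Then $n_*=0$, and $e_K(\Psi(t);Q)$ is of exact order $K^{-5/6}$ for almost every $t$.
\end{thm}

Every MCTDHF solution takes its values in $\mathcal B_{N,K}$. We therefore get the following at once.

\begin{cor}
Under the assumptions of (ii), for almost every $t$ there is $c>0$ such that
\[
\|\Psi(t)-\Psi_K(t)\|\ge c\,K^{-7/6}
\]
for every $K$ and every MCTDHF solution $\Psi_K$ with $K$ orbitals that is defined at time $t$. This holds whatever its initial data, its gauge and the regularization of its density matrix.
\end{cor}

\subsection{Proof of (i)}
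The lower bound follows from \eqref{eK} and Theorem~\ref{thm:main}. For antisymmetric functions $A_0\equiv0$, so $n(t)\ge1$.

For the upper bounds, let $\mathfrak B^s$ be the Besov space $B^s_{2,\infty}$, which consists of the $f\in L^2$ such that $\|\one_{|\xi|>\Lambda}\hat f\|\lesssim\Lambda^{-s}$ for $\Lambda\ge1$. If $f$, $\nabla f$ and $\Delta f$ lie in $\mathfrak B^s_\loc$, then $f\in\mathfrak B^{s+2}_\loc$. The following lemma is proved in the Appendix.

\begin{lem}\label{lem:besov}
Let $h$ be smooth on $\R^3\setminus\{0\}$, with $|\partial^{\mathbf a}h(r)|\lesssim|r|^{-d-|\mathbf a|}$ near $0$ for $|\mathbf a|\le2$. Multiplication by $h(r_\alpha)$ acts as follows on local spaces.
\begin{itemize}
\item[(a)] If $d=0$, it maps $H^1$ to $H^1$ and $H^2$ to $\mathfrak B^{3/2}$.
\item[(b)] If $d=1$, it maps $H^2$ to $\mathfrak B^{1/2}$.
\item[(c)] If $d=1$, on functions vanishing at $r_\alpha=0$ it maps $H^2$ to $H^1$ and $H^3$ to $\mathfrak B^{3/2}$.
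\end{itemize}
\end{lem}

By Proposition~\ref{prop:gevrey}, $\psi=\Psi(t)$ and $\psi_1=\psi_1(t)$ belong to $H^2_\loc$, and $\Delta\psi=V\psi-\psi_1$. By (b), $\psi\in\mathfrak B^{5/2}_\loc$.

In the antisymmetric case we first remove the nuclear cusps by a one-body factor. Let $\Gamma(x)=-\sum_mZ_m|x-R_m|$, so that $\Delta\Gamma=2U$. Let $\varphi$ and $\varphi_1$ be the products of $\psi$ and $\psi_1$ with $\prod_ie^{-\Gamma(x_i)}$. By (a) they belong to $H^2_\loc$. Moreover $\varphi$ is antisymmetric and
\[
\Delta\varphi=-\sum_i\Big(2\nabla\Gamma(x_i)\cdot\nabla_i\varphi+|\nabla\Gamma(x_i)|^2\varphi\Big)+(V_{ee}+V_0)\varphi-\varphi_1 .
\]
Near each nucleus, $\nabla\Gamma$ and $|\nabla\Gamma|^2$ satisfy the hypothesis of the lemma with $d=0$. By (a) and (c), $\Delta\varphi\in H^1_\loc$, so $\varphi\in H^3_\loc$. A second application gives $\Delta\varphi\in\mathfrak B^{3/2}_\loc$, so $\varphi\in\mathfrak B^{7/2}_\loc$.

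Multiply $\psi$, or $\varphi$, by $\prod_i\eta(x_i)$, where $\eta$ is a cut-off equal to $1$ on $Q$ and supported inside a larger cube $Q'$. Expand the result in a Fourier series on $(Q')^N$ and keep the modes with $|p_i|\le\Lambda$ for all $i$. The error is $O(\Lambda^{-s})$, with $s=5/2$ or $7/2$. The resulting approximant of $\psi$ on $Q^N$ is built from $K=O(\Lambda^3)$ orbitals $e^{ip\cdot x}$, or $e^{\Gamma(x)+ip\cdot x}$, and it has the symmetry of $\psi$. This gives the rate $K^{-s/3}$. \hfill$\Box$

\subsection{Proof of (ii) and (iii)}
In case (iii), $\Psi(-i\tau)\to\Psi^0$ in $H^2$ as $\tau\downarrow0$, and the trace on $\{r=0\}$ is continuous on $H^2$. Hence $n(-i\tau)=0$ for small $\tau$.

In case (ii), suppose that $n_*\ge2$. We shall show that $\mathcal W=0$. Let $\eta\in C_c^\infty(\mathcal C)$ and $j\in\{1,2,3\}$. Let $p_\sigma$ be the heat kernel on $\R^3$, and put
\[
\Xi_\sigma(r,w)=\partial_jp_\sigma(r)\,\eta_\sigma(w),\qquad\eta_\sigma=e^{\sigma\Delta_w}\eta .
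\]
For $0\le s<\tau\le1$ we set $h(s)=\int\Xi_{\tau-s}\,\Psi(-is)$. Then
\[
h'(s)=-\int\Xi_{\tau-s}\,V\,\Psi(-is).
\]
If $\Theta\in H^2$ is odd in $r$, the Sobolev embedding in the variable $r$ gives
\begin{equation}\label{holder}
\|\Theta(r,\cdot)\|_{L^2_w}\lesssim|r|^{1/2}\,\|\Theta\|_{H^2}.
\end{equation}
Hardy's inequality in $w$ gives $\|V(r,\cdot)\eta_\sigma\|_{L^2_w}\lesssim1+|r|^{-1}$. Since $\Psi(-is)$ is bounded in $H^2$, we obtain
\[
|h'(s)|\lesssim\int|\nabla p_{\tau-s}(r)|\,\big(|r|^{1/2}+|r|^{-1/2}\big)\,dr\lesssim(\tau-s)^{-3/4}.
\]

Next, $h(s)\to0$ as $s\uparrow\tau$. Indeed, let $\sigma=\tau-s$. By \eqref{holder}, replacing $\Psi(-is)$ by $\Psi(-i\tau)$ changes $h(s)$ by $O(\sigma^{3/4})$. On a neighbourhood of $\{0\}\times\operatorname{supp}\eta$ we have $\Psi(-i\tau)=O(|r|^2)$, because $n(-i\tau)\ge2$. This region contributes $O(\sigma^{1/2})$. Outside it, $\Xi_\sigma\to0$ in $L^2$.

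It follows that $|h(0)|\lesssim\tau^{1/4}$. On the other hand,
\[
h(0)=-\int\eta(w)\,\partial_{r_j}\big(e^{\tau\Delta}\Psi^0\big)(0,w)\,dw .
\]
The function $e^{\tau\Delta}\Psi^0$ is obtained from $\Psi^0$ by replacing each orbital $\phi$ with $e^{\tau\Delta}\phi$, which tends to $\phi$ in $H^1$. Letting $\tau\to0$, we find $\int\eta\,\mathcal W_j=0$. Since $\eta$ and $j$ are arbitrary, $\mathcal W=0$, a contradiction.

The remaining assertions follow from (i) and from Theorems~\ref{thm:cusp}(iv) and~\ref{thm:main}. \hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extensions}\label{sec:ext}

\subsection{Electrons with spin}
Each spin component of the wave-function solves \eqref{TDSE}, and its singular values do not exceed those of the full wave-function. Since we assumed no symmetry, Theorems~\ref{thm:L2}, \ref{thm:cusp} and~\ref{thm:main} apply to every non-zero component. Theorem~\ref{thm:rate}(iii) applies to localized $H^2$ data in which two electrons of opposite spin have a non-zero on-top pair density, for instance to a closed-shell determinant. The exact local rate is then $K^{-5/6}$, and $\gamma_k(t)\ge c\,k^{-8/3}$, for almost every $t$.

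\subsection{Other potentials}
The proof of Theorem~\ref{thm:L2} uses nothing about $U$ except self-adjointness. It holds for every real $U\in L^2_\loc$ such that $H_0$ and $H$ are essentially self-adjoint on $C_c^\infty$, for example in a harmonic trap.

Explosion of rank at every time is, however, not a property of all interacting systems. Take $N=2$, $U(x)=|x|^2/2$ and the pair potential $\frac34|x_1-x_2|^2$. The normal frequencies are $1$ and $2$, so the propagator at time $2\pi$ is $-I$, and every Slater determinant is restored.

\subsection{Open questions}
We do not know whether a state of finite rank that is not localized can return to finite rank at one of the countably many times allowed by Theorem~\ref{thm:L2}. Our lower bounds hold in $L^2(\R^{3N})$, but the matching upper bounds are only local. Finally, we have determined the accuracy of the ansatz, and we do not claim that the MCTDHF flow attains it.

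%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix -- Proofs of technical lemmas}

\subsection*{Proof of Lemma~\ref{lem:KS}}
We follow \cite{FHHS}. Denote by $v\in\R^d$ the variables other than $r$. The Kustaanheimo--Stiefel map
\[
\mathsf K:\C^2=\R^4\to\R^3,\qquad
\mathsf K(\xi)=\big(|\xi_1|^2-|\xi_2|^2,\ 2\Re\xi_1\bar\xi_2,\ 2\Im\xi_1\bar\xi_2\big),
\]
satisfies $|\mathsf K(\xi)|=|\xi|^2$ and, for smooth $f$,
\[
\Delta_\xi(f\circ\mathsf K)=4|\xi|^2(\Delta f)\circ\mathsf K,\qquad\int|f\circ\mathsf K|^2\,d\xi=\frac\pi4\int\frac{|f|^2}{|r|}\,dr .
\]
By Hardy's inequality, $u\mapsto\tilde u(\xi,v)=u(\mathsf K(\xi),v)$ is continuous from $H^2$ to $L^2_\loc$. Approximating $u$ by smooth functions, we obtain in the sense of distributions
\[
\big(-\Delta_\xi-4|\xi|^2\Delta_v+4e+4|\xi|^2W(\mathsf K(\xi),v)\big)\tilde u=0 .
\]
This operator is analytic hypoelliptic by Gru\v{s}in's theorem \cite[Theorem 5.1]{Grusin}; see \cite[Section 2.2]{FHHS}. That is, all its distribution solutions are analytic. The $L^2$ solutions on a fixed ball form a closed subspace of $L^2$ contained in $C^\infty$. By the closed graph theorem, their Taylor coefficients at the origin are continuous functionals.

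The function $\tilde u$ is invariant under $\xi\mapsto e^{i\vartheta}\xi$. Its power series therefore contains only monomials $\xi^{\mathbf a}\bar\xi^{\mathbf b}v^{\mathbf c}$ with $|\mathbf a|=|\mathbf b|$. Each $\xi^{\mathbf a}\bar\xi^{\mathbf b}$ is a product of factors $\xi_i\bar\xi_j$, which equal $(|r|\pm r_1)/2$ or $(r_2\pm ir_3)/2$. Substituting, we obtain an absolutely convergent power series in $(r,|r|,v)$. Separating the even and odd powers of $|r|$ gives $\mathcal A$ and $\mathcal B$. Each of their Taylor coefficients is a finite linear combination of those of $\tilde u$. \hfill$\Box$

\subsection*{Proof of Lemma~\ref{lem:besov}}
Let $f$ have compact support, and write $r=r_\alpha$. The two statements about $H^1$ follow from Hardy's inequalities
\[
\big\||r|^{-1}f\big\|\le2\|\nabla_rf\|,\qquad\big\||r|^{-2}f\big\|\le2\big\||r|^{-1}\nabla_rf\big\|,
\]
the second of which holds when $f$ vanishes at $r=0$.

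For the others, let $[f](r)$ be the $L^2$ norm of $f$ in the remaining variables. If $f\in H^2$, then $[f]$ is bounded. If $f\in H^3$ vanishes at $r=0$, then $[\nabla f]$ is bounded and $[f]\lesssim|r|$. Split $h=h_0+h_1$ with a smooth cut-off, so that $h_0$ is supported in $\{|r|\le2/\Lambda\}$ and $h_1$ in $\{|r|\ge1/\Lambda\}$. Then
\[
\|h_0f\|\lesssim\big\||r|^{-d}f\big\|_{L^2(|r|\le2/\Lambda)},\qquad
\|h_1f\|_{H^2}\lesssim\sum_{j=0}^2\big\||r|^{j-d-2}\,\nabla^jf\big\|_{L^2(|r|\ge1/\Lambda)} .
\]
By the bounds on $[f]$ and $[\nabla f]$ and by Hardy's inequality, these two quantities are $O(\Lambda^{-s})$ and $O(\Lambda^{2-s})$, where $s=3/2$ in cases (a) and (c) and $s=1/2$ in case (b). Hence $\|\one_{|\xi|>\Lambda}\widehat{hf}\|\lesssim\Lambda^{-s}$. \hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BCMT} C. Bardos, I. Catto, N. J. Mauser and S. Trabelsi, Setting and analysis of the multi-configuration time-dependent Hartree--Fock equations, \emph{Arch. Ration. Mech. Anal.} \textbf{198} (2010), 273--330; arXiv:0903.3647.

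\bibitem{CL} D. Conte and C. Lubich, An error analysis of the multi-configuration time-dependent Hartree method of quantum dynamics, \emph{ESAIM: M2AN} \textbf{44} (2010), 759--780.

\bibitem{FHHS} S. Fournais, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and T. {\O}. S{\o}rensen, Analytic structure of many-body Coulombic wave functions, \emph{Comm. Math. Phys.} \textbf{289} (2009), 291--310; arXiv:0806.1004.

\bibitem{FLLS} S. Fournais, J. Lampart, M. Lewin and T. {\O}. S{\o}rensen, Coulomb potentials and Taylor expansions in time-dependent density-functional theory, \emph{Phys. Rev. A} \textbf{93} (2016), 062510.

\bibitem{FS} S. Fournais and A. V. Sobolev, Eigenvalue asymptotics for the one-particle density matrix and one-particle kinetic energy density operator, arXiv:2608.09570.

\bibitem{Friesecke} G. Friesecke, On the infinitude of non-zero eigenvalues of the single-electron density matrix for atoms and molecules, \emph{Proc. R. Soc. Lond. A} \textbf{459} (2003), 47--52.

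\bibitem{Grusin} V. V. Gru\v{s}in, On a class of elliptic pseudodifferential operators degenerate on a submanifold, \emph{Math. USSR-Sb.} \textbf{13} (1971), 155--185.

\bibitem{HS} N. Hayashi and S. Saitoh, Analyticity and smoothing effect for the Schr\"odinger equation, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} \textbf{52} (1990), 163--173.

\bibitem{Hunziker} W. Hunziker, Distortion analyticity and molecular resonance curves, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} \textbf{45} (1986), 339--358.

\bibitem{Jensen} A. Jensen, Commutator methods and a smoothing property of the Schr\"odinger evolution group, \emph{Math. Z.} \textbf{191} (1986), 53--59.

\bibitem{Kato} T. Kato, On the eigenfunctions of many-particle systems in quantum mechanics, \emph{Comm. Pure Appl. Math.} \textbf{10} (1957), 151--177.

\bibitem{KY} T. Kato and K. Yajima, Some examples of smooth operators and the associated smoothing effect, \emph{Rev. Math. Phys.} \textbf{1} (1989), 481--496.

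\bibitem{KL} O. Koch and C. Lubich, Regularity of the multi-configuration time-dependent Hartree approximation in quantum molecular dynamics, \emph{ESAIM: M2AN} \textbf{41} (2007), 315--331.

\bibitem{Lewin} M. Lewin, Solutions of the multiconfiguration equations in quantum chemistry, \emph{Arch. Ration. Mech. Anal.} \textbf{171} (2004), 83--114.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.

\bibitem{Lowdin} P.-O. L\"owdin, Quantum theory of many-particle systems. I, \emph{Phys. Rev.} \textbf{97} (1955), 1474--1489.

\bibitem{PBB} R. T. Pack and W. Byers Brown, Cusp conditions for molecular wavefunctions, \emph{J. Chem. Phys.} \textbf{45} (1966), 556--559.

\bibitem{RZ} L. Robbiano and C. Zuily, Microlocal analytic smoothing effect for the Schr\"odinger equation, \emph{Duke Math. J.} \textbf{100} (1999), 93--129.

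\bibitem{Sob1} A. V. Sobolev, Eigenvalue asymptotics for the one-particle density matrix, \emph{Duke Math. J.} \textbf{171} (2022); arXiv:2103.11896.

\bibitem{Sob2} A. V. Sobolev, Eigenvalue estimates for the Coulombic one-particle density matrix and the kinetic energy density matrix, arXiv:2506.16178.

\bibitem{YMB} Z.-H. Yang, N. T. Maitra and K. Burke, Effect of cusps in time-dependent quantum mechanics, \emph{Phys. Rev. Lett.} \textbf{108} (2012), 063003.

\end{thebibliography}

\end{document}
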